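\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
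\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{$L^2$-index theorem for spectral boundary value problems\\
without self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an elliptic differential operator of any order on a compact
manifold $M$ with boundary, and let $\tilde M$ be a normal covering with
group $\Gamma$. Impose an elliptic spectral boundary condition, given by a
differential operator $B$ on $\partial M$. We assume neither that $B$ is
self-adjoint nor that its lift has a spectral gap. We show that the problem
has a canonical lift with kernel and cokernel of finite von Neumann
dimension, and that its von Neumann index is the index on $M$ minus a rho
invariant built from the Brown measure of the lift of $B$. This contains
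Schick's $L^2$-index theorem for local boundary conditions and
Ramachandran's comparison of the two indices for Dirac operators. It applies
to every elliptic differential operator on $M$.

\smallskip
MSC-classification: 58J22 (primary); 58J32, 58J28, 47C15 (secondary)
\end{abstract}

\section{Introduction}

We compare the index of a boundary value problem with the von Neumann index
of its lift to a covering. Let $M$ be a compact Riemannian manifold with
boundary, of dimension $m\ge2$, and let $A:C^\infty(E)\to C^\infty(F)$ be an
elliptic differential operator of order $d\ge1$. Let $Y=\bigoplus_jY_j$ be a
vector bundle over $\partial M$ and $T=(T_j):C^\infty(E)\to C^\infty(Y)$ a
differential boundary operator, with $T_j$ of order at most $m_j$. Put
\[ \cH^\sigma(Y):=\bigoplus_jH^{\sigma-m_j}(Y_j),\qquad
   \cH^\infty(Y):=\bigcap_\sigma\cH^\sigma(Y). \]
Finally, let $B=(B_{ij})$ be a differential operator on $Y$ of weighted
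order $k\ge1$, which means that $B_{ij}$ has order at most $k+m_i-m_j$.
Write $b(x,\xi)$ for the matrix of principal symbols of these orders.

\begin{definition}\label{def_ell}
The triple $(A,T,B)$ is \emph{elliptic} if the following holds for every
nonzero $\xi\in T_x^*\partial M$.
\begin{enumerate}
\item $b(x,\xi)$ has no eigenvalue on $i\R$. Let $Y^-_\xi\subset Y_x$ be the
sum of its generalized eigenspaces for the eigenvalues with negative real
part.
\item The principal symbol of $T$ maps the bounded solutions of
$\sigma_A(x,\xi,-i\partial_r)u=0$ on $r\ge0$ bijectively onto
$Y_x/Y^-_\xi$. Here $r$ is the inward normal coordinate.
\end{enumerate}
\end{definition}

If $Y^-_\xi=0$, this is the Lopatinsky-Shapiro condition. If
$A=\partial_r+B$ near the boundary, $B$ is self-adjoint and $T$ is the
restriction, we are in the setting of Atiyah, Patodi and Singer \cite{APS}.

Now let $\tilde M$ be a normal covering of $M$ with countable deck group
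$\Gamma$. Lifted objects carry a tilde. On $M$ the boundary condition is
usually written with the spectral projection of $B$ for the left half plane.
On $\tilde M$ this projection need not exist. For example, let
\[ B=\begin{pmatrix}-i\partial_x&1\\0&i\partial_x\end{pmatrix} \]
on the circle, and lift it to $\R$. The two eigenlines of the Fourier
transform merge at frequency $0$, so the projection onto one along the other
is unbounded. We therefore use a subspace instead of a projection.

\begin{definition}\label{def_stable}
Let $\cS(\tilde B)$ be the space of initial values $u(0)$ of those
$u\in C^\infty([0,\infty);\cH^\infty(\tilde Y))$ for which $u'=\tilde Bu$
and $e^{\alpha r}u(r)$ is bounded in $\cH^\infty(\tilde Y)$ for some
$\alpha>0$. The \emph{stable subspace} $V^\sigma(\tilde B)$ is the closure
of $\cS(\tilde B)$ in $\cH^\sigma(\tilde Y)$. For an integer
$s\ge\max_j\{d,m_j+1\}$ set
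\[ \tilde\cP_B:H^s(\tilde E)\to H^{s-d}(\tilde F)\oplus
   \cH^{s-1/2}(\tilde Y)/V^{s-1/2}(\tilde B),\qquad
   u\mapsto(\tilde Au,[\tilde Tu]). \]
Its cokernel is the orthogonal complement of its image.
\end{definition}

On $M$ the same definition gives the usual spectral boundary value problem
$\cP_B$, which is Fredholm (Proposition \ref{base}).

Let $\mu_B$ be the measure on $\C$ which counts the eigenvalues of $B$ with
algebraic multiplicity. Its counterpart on the covering is the \emph{Brown
measure} $\mu_{\tilde B}$ (Definition \ref{def_mu}). For small $t>0$ define
\begin{equation}\label{xi}
 \xi_t(\tilde B):=\int_{\re\lambda\ge0}\frac{d\mu_{\tilde B}(\lambda)}{1+e^{t\lambda}}
 -\int_{\re\lambda<0}\frac{d\mu_{\tilde B}(\lambda)}{1+e^{-t\lambda}},
\end{equation}
and likewise $\xi_t(B)$. Both integrands tend to $1/2$ as $t\to0$, so
$\xi_t$ is a regularized spectral asymmetry. Our main result is:

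\begin{theorem}\label{ind_theorem}
Let $(A,T,B)$ be elliptic. Then $\dim_\Gamma\ker\tilde\cP_B$ and
$\dim_\Gamma\coker\tilde\cP_B$ are finite and independent of $s$. The limit
\[ \rho_\Gamma(B):=\lim_{t\to0}\bigl(\xi_t(\tilde B)-\xi_t(B)\bigr) \]
exists, and
\[ \ind_\Gamma(\tilde\cP_B):=\dim_\Gamma\ker\tilde\cP_B-\dim_\Gamma\coker\tilde\cP_B
   =\ind(\cP_B)-\rho_\Gamma(B). \]
\end{theorem}

The correction term depends only on $B$ and on the covering of
$\partial M$. It need not be an integer (Example \ref{annulus}).

\begin{corollary}\label{every}
Every elliptic differential operator on $M$ has a boundary condition to
which Theorem \ref{ind_theorem} applies.
\end{corollary}
\begin{proof}
Near $\partial M$ write $A=a_0(\partial_r^d+\sum_{j<d}A_j(r)\partial_r^j)$,
with $a_0$ invertible and $A_j(r)$ tangential of order $d-j$. Let
$T_ju=\partial_r^ju|_{\partial M}$ and $m_j=j$ for $0\le j<d$. Let $C$ be
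the companion matrix: $(Cv)_j=v_{j+1}$ for $j<d-1$, and
$(Cv)_{d-1}=-\sum_jA_j(0)v_j$. It has weighted order $1$. Its symbol has no
imaginary eigenvalues because $A$ is elliptic. The Cauchy data of the
bounded solutions in Definition \ref{def_ell} form the spectral subspace of
this symbol for the left half plane. Hence $(A,T,-C)$ is elliptic.
\end{proof}

For closed manifolds the $L^2$-index theorem is due to Atiyah
\cite{Atiyah}. It has two classical extensions to manifolds with boundary,
and Schick points out in \cite{Schick} that his result does not include the
other one. Schick proves $\ind_\Gamma=\ind$ for operators of any order with
local elliptic boundary conditions. Such conditions exist only if the
Atiyah-Bott obstruction \cite{AB} vanishes. Ramachandran \cite{Ram} treats
Dirac type operators with the Atiyah-Patodi-Singer condition, where the two
indices differ by the rho invariant of Cheeger and Gromov \cite{CG}. In
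Section \ref{sec_appl} we obtain both comparisons from Theorem
\ref{ind_theorem}.

Ramachandran's theorem has since been carried over to cylindrical ends
\cite{Vaillant} and to edge singularities \cite{PV}, and there is a version
for proper actions \cite{HWW}. All of these concern Dirac type operators
with a self-adjoint boundary operator. On compact manifolds, nonlocal
conditions for general elliptic operators are well understood
\cite{Seeley69,Schulze,SSS,BB,BGS}. In particular, B\"ar and Bandara
\cite{BB} treat non-self-adjoint $B$, and they show that this cannot be
avoided for the Rarita-Schwinger operator. Engel and Lyko \cite{EL} attach
$K$-homology classes to regular boundary conditions on noncompact manifolds.
To our knowledge, for non-self-adjoint $B$ without a spectral gap even the
finiteness statement of Theorem \ref{ind_theorem} is new, already for $d=1$.

The spectral theorem is replaced by the following result, which involves no
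geometry.

\begin{theorem}[compare Theorem \ref{split}]
Let $\Phi$ be an endomorphism of a Hilbert $\mathcal N(\Gamma)$-module $H$
such that $\Phi-\Phi^2$ is of $\Gamma$-trace class. Then there is an
explicit invariant submodule $V$ such that $\Phi$ equals $1$ on $V$ and $0$
on $H/V$ modulo $\Gamma$-trace class, and $V$ splits the Brown measure of
$\Phi$ along the line $\re z=1/2$.
\end{theorem}

If $\dim_\Gamma H<\infty$, the existence of a splitting subspace is the
theorem of Haagerup and Schultz \cite{HS}, which we use. Our contribution is
Lemma \ref{maximal}. It reduces the general case to theirs, and it shows
that $V$ is spanned by vectors with decaying orbits. The idea of defining
invariant subspaces by growth rates comes from \cite{DH,HS}. Bowen, Hayes
and Lin \cite{BHL} construct such subspaces for invertible cocycles in
semifinite algebras. They measure growth along approximating sequences of
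vectors or along subsequences of times, which would not suffice for
Definition \ref{def_stable}.

The proof of Theorem \ref{ind_theorem} rests on three properties of
$\Phi_t(\tilde B)=(1+e^{t\tilde B})^{-1}$:
\begin{itemize}
\item Up to an error $O(t^\infty)$, it is the lift of an almost local
operator on $\partial M$.
\item It is idempotent modulo $\Gamma$-trace class, and its submodule $V$ is
the stable subspace of $\tilde B$.
\item It differs from an idempotent with image $V$ by an operator of
$\Gamma$-trace $\xi_t(\tilde B)$.
\end{itemize}
With these, the parametrix method of \cite{Atiyah,Schick} applies. Note that
the theorem compares two indices. We give no local formula for
$\ind(\cP_B)$, and we do not consider foliations, singular spaces or
non-free actions.

Throughout, \emph{module} means separable Hilbert
$\mathcal N(\Gamma)$-module, submodules are closed, and \emph{morphisms} are
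bounded and $\Gamma$-equivariant. For the trace $\Sp_\Gamma$ and for
$\dim_\Gamma$ see \cite[Section 2]{Schick}. We write $\cL^q$ for the
morphisms $x$ with $\Sp_\Gamma\abs x^q<\infty$. If $U$ is an invariant
submodule or subquotient for $x$, then $x_U$ is the induced operator.

\section{Stable subspaces for $\mathcal N(\Gamma)$-module morphisms}
\label{sec_stable}

We first collect the results we need from the literature. For a morphism $x$
and $t>0$, the singular number $s_t(x)$ is the infimum of $\norm{x|_W}$ over
the submodules $W$ of codimension at most $t$. Equivalently, it is the least
$\lambda\ge0$ with $\Sp_\Gamma1_{(\lambda,\infty)}(\abs x)\le t$. Put
$\Lambda_t(x):=\exp\int_0^t\log s_u(x)\,du$. By Fack and Kosaki
\cite[Sections 2 and 4]{FK}, $s_t$ is monotone on positive operators,
$s_t(x^*)=s_t(x)$, $s_t(axb)\le\norm a\,s_t(x)\norm b$, and
\[ s_{t+u}(x+y)\le s_t(x)+s_u(y),\quad s_{t+u}(xy)\le s_t(x)s_u(y),\quad
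   \Lambda_t(xy)\le\Lambda_t(x)\Lambda_t(y). \]

The next facts are due to Brown \cite[Sections 1, 3, 4]{Brown}. The
determinant $\Delta(y):=\exp\Sp_\Gamma\log\abs y$ is multiplicative on
$1+\cL^1$, and $\log\Delta(e^x)=\re\Sp_\Gamma x$ for $x\in\cL^1$. Let
$E_l(z):=(1-z)\exp\sum_{0<j<l}z^j/j$. For an endomorphism $x\in\cL^q$ there
is a unique measure $\nu_x$ on $\C\setminus\{0\}$ with
$\int\abs z^qd\nu_x<\infty$ and
\begin{equation}\label{brown}
 \log\Delta(E_l(wx))=\int\log\abs{E_l(wz)}\,d\nu_x(z)\qquad(w\in\C),
\end{equation}
where $l\ge q$ is any integer. It lives on the spectrum of $x$, and:
\begin{itemize}
\item[(B1)] If $\psi$ is holomorphic near $0$ and near the spectrum, and
$\psi(0)=0$, then $\nu_{\psi(x)}=\psi_*\nu_x$ on $\C\setminus\{0\}$.
\item[(B2)] If $x\in\cL^1$, then $\Sp_\Gamma x=\int z\,d\nu_x$ and
$\int\log^+\abs z\,d\nu_x\le\int_0^\infty\log^+s_u(x)\,du$.
\item[(B3)] If $U\subset H$ is invariant, then
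$\nu_x=\nu_{x_U}+\nu_{x_{H/U}}$.
\end{itemize}
Since $\left(\begin{smallmatrix}xy&x\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&x\\0&yx\end{smallmatrix}\right)$ are similar,
(B3) gives $\nu_{xy}=\nu_{yx}$ for $x\in\cL^q$. If $x\in c+\cL^1$ with
$c\in\C$, we let $\nu_x$ be the translate of $\nu_{x-c}$, a measure on
$\C\setminus\{c\}$. If $\dim_\Gamma H<\infty$, these are restrictions of one
measure $\nu_x$ on $\C$ of total mass $\dim_\Gamma H$.

\begin{definition}
For an endomorphism $K$ of a module $H$ set
\[ U(K):=\overline{\Bigl\{v\in H;\ \sum_{n\ge0}\norm{K^nv}^2<\infty\Bigr\}},
   \qquad \varrho(K):=\sup_{\delta>0}\ \limsup_{n\to\infty}s_\delta(K^n)^{1/n}. \]
\end{definition}

The submodule $U(K)$ is invariant under all morphisms which commute with
$K$. From Haagerup and Schultz we need the following.
\begin{itemize}
\item[(HS)] If $\dim_\Gamma H<\infty$ and $r>0$, there is a $K$-invariant
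submodule $U$ with $\dim_\Gamma U=\nu_K(\{\abs z\le r\})$ and
$\varrho(K_U)\le r$.
\end{itemize}
Indeed, \cite[Theorem 1.1]{HS} gives $U$ of this dimension with $\nu_{K_U}$
concentrated on the disc. By \cite[Theorem 2.2]{HS}, the spectral
distribution of $\abs{K_U^n}^{1/n}$ converges weakly to the image of
$\nu_{K_U}$ under $z\mapsto\abs z$, so $\varrho(K_U)\le r$. Both theorems
hold in any finite von Neumann algebra with a faithful normal trace, see the
end of \cite[Section 1]{HS}.

The basic estimate of this paper is the next lemma.

\begin{lemma}\label{maximal}
Suppose $\Lambda_t(K)<1$. Then there are a submodule $W$ of codimension at
most $t$ and a constant $C$ such that
\[ \sum_{n\ge0}\norm{K^nv}^2\le C\norm v^2\qquad(v\in W). \]
Moreover $\varrho(K_{U(K)})\le1$. The hypothesis holds for large $t$ if
$K\in c+\cL^1$ with $\abs c<1$.
\end{lemma}
\begin{proof}
Put $G_N:=\sum_{n=0}^N(K^*)^nK^n$ and $C:=(1-\Lambda_t(K)^{2/t})^{-1}$. We
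claim that
\begin{equation}\label{GN}
 \Sp_\Gamma1_{(C,\infty)}(G_N)\le t\qquad\text{for all }N.
\end{equation}
We may assume $t<\dim_\Gamma H$. Then $g_u:=s_u(G_N)$ satisfies $g_u\ge1$
and $s_u(G_N-1)=g_u-1$ for $u\le t$. From $0\le G_N-1\le K^*G_NK$ we get
$\Lambda_t(G_N-1)\le\Lambda_t(K)^2\Lambda_t(G_N)$. Since $g_u$ is
nonincreasing,
\[ (1-g_t^{-1})^t\le\exp\int_0^t\log(1-g_u^{-1})\,du\le\Lambda_t(K)^2 . \]
Thus $g_t\le C$, which is \eqref{GN}.

The operators $G_N^{-1}$ decrease strongly to some $X\ge0$. For continuous
$f$ with $0\le f\le1_{[0,1/C)}$ on $[0,1]$ we have $f(G_N^{-1})\to f(X)$
strongly. By \eqref{GN} and lower semicontinuity of the trace,
$\Sp_\Gamma f(X)\le t$. Hence $\Sp_\Gamma1_{[0,1/C)}(X)\le t$.

For $\eta>0$ let $W_\eta:=\im1_{[\eta,1]}(X)$. Every $v\in W_\eta$ has the
form $X^{1/2}w$ with $\norm w^2\le\eta^{-1}\norm v^2$. From $X\le G_N^{-1}$
we get $\norm{G_N^{1/2}X^{1/2}}\le1$. Therefore
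\[ \sum_n\norm{K^nv}^2=\sup_N\norm{G_N^{1/2}v}^2\le\eta^{-1}\norm v^2
   \qquad(v\in W_\eta), \]
and we can take $W=W_{1/C}$. If $\sum\norm{K^nv}^2<\infty$ and
$w\in\ker X$, then $\abs{(v,w)}^2\le(G_Nv,v)(G_N^{-1}w,w)\to0$. So
$U(K)=(\ker X)^\perp$. The codimension of $W_\eta$ in $U(K)$ is
$\Sp_\Gamma1_{(0,\eta)}(X)$. It is finite for $\eta=1/C$ and thus tends to
$0$ with $\eta$. Since $\norm{K^n|_{W_\eta}}\le\eta^{-1/2}$ for all $n$, we
obtain $\varrho(K_{U(K)})\le1$.

The last assertion follows from $s_u(K)\le\abs c+u^{-1}\Sp_\Gamma\abs{K-c}$.
\end{proof}

\begin{lemma}\label{growth}
Let $K$ be an endomorphism of $H$.
\begin{enumerate}
\item\label{g_dense} If $\varrho(K)<1$, then $U(K)=H$.
\item\label{g_ext} If $U$ is invariant, then
$\varrho(K)\le\max\{\varrho(K_U),\varrho(K_{H/U})\}$.
\item\label{g_supp} If $K\in c+\cL^1$, then $\nu_K$ is concentrated on
$\{\abs z\le\varrho(K)\}$.
\end{enumerate}
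\end{lemma}
\begin{proof}
Let $L:=\max\{1,\norm K\}$.

(\ref{g_dense}) Choose $\varrho(K)<\theta<1$. Given $t>0$, choose
$0<\delta<t$ with $L^\delta\theta^{t-\delta}<1$. For large $n$ we have
$s_\delta(K^n)\le\theta^n$ and hence $\Lambda_t(K^n)<1$. By Lemma
\ref{maximal}, $U(K)=U(K^n)$ has codimension at most $t$.

(\ref{g_ext}) Let $\theta$ exceed the maximum. On $U\oplus U^\perp$ write
$K^n=\left(\begin{smallmatrix}K_1^n&C_n\\0&K_2^n\end{smallmatrix}\right)$,
with $\norm{C_n}\le L^n$. The corner entry of $K^{ln}$ is
$\sum_{j=0}^{l-1}K_1^{jn}C_nK_2^{(l-1-j)n}$. For fixed $l$ and $\delta$ and
for large $n$ this gives
\[ s_{(2l+2)\delta}(K^{ln})\le2\theta^{ln}+lL^n\theta^{(l-1)n}. \]
The powers between $K^{ln}$ and $K^{l(n+1)}$ cost at most a factor $L^l$.
As $\delta$ is arbitrary,
$\varrho(K)\le\max\{\theta,L^{1/l}\theta^{1-1/l}\}$. Now let $l\to\infty$.

(\ref{g_supp}) Let $r>\varrho(K)$ and $y_n:=(K-c)(K/r)^n\in\cL^1$. Given
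$\delta>0$, we have $s_\delta(y_n)\le1$ for large $n$. By (B1) and (B2),
\[ \int\log^+\abs{(z-c)(z/r)^n}\,d\nu_K(z)\le\delta\log^+\norm{y_n}. \]
Divide by $n$ and apply Fatou's lemma. This gives
$\int\log^+\abs{z/r}\,d\nu_K\le\delta\log^+(L/r)$ for every $\delta>0$.
\end{proof}

\begin{definition}
Let $\Phi$ be an endomorphism of $H$. A vector $v$ is \emph{$\Phi$-stable}
if there are a compact set $S\subset\{\re z>1/2\}$ and a holomorphic
function $h:\C\setminus S\to H$ with $(z-\Phi)h(z)=v$. The closure of the
space of $\Phi$-stable vectors is a $\Phi$-invariant submodule $V(\Phi)$.
\end{definition}

\begin{theorem}\label{split}
Suppose $\Phi-\Phi^2\in\cL^1$, and let $V=V(\Phi)$. Then $1-\Phi_V\in\cL^1$
and $\Phi_{H/V}\in\cL^1$. The measure $\nu_{\Phi_V}$ is concentrated on
$\{\re z>1/2\}$, and $\nu_{\Phi_{H/V}}$ is concentrated on
$\{\re z\le1/2\}$.
\end{theorem}
\begin{proof}
For $n\ge1$ put
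\[ r_n:=n-\tfrac12-\tfrac1{4n},\qquad D_n:=\{\abs{z-n}\le r_n\},\qquad
   V_n:=U\bigl((\Phi-n)/r_n\bigr). \]
Each disc $D_n$ lies in the interior of $D_{n+1}$, and their union is
$\{\re z>1/2\}$. Consider the series
$h(z)=\sum_j(z-n)^{-j-1}(\Phi-n)^jv$. If
$\sum_jr_n^{-2j}\norm{(\Phi-n)^jv}^2<\infty$, it shows that $v$ is
$\Phi$-stable with $S=D_n$. Conversely, if $v$ is $\Phi$-stable with $S$ in
the interior of $D_n$, this sum is finite by Cauchy's estimates. Hence
$V_n\subset V_{n+1}$, and $V$ is the closure of $\bigcup V_n$. We write
$P_U$ for the orthogonal projection onto $U$.

\emph{Step 1: $(1-P_{V_1})\Phi\in\cL^1$.} Let $K:=\Phi-\Phi^2$. Let
$\hat H$ be the space of all $v\in H$ with finite Lyapunov norm
$(\sum_j\norm{(8K)^jv}^2)^{1/2}$. It is complete in this norm, $\Phi$ acts
on it as a bounded operator $\hat\Phi$, and
$\norm{\hat\Phi-\hat\Phi^2}\le1/8$. Thus the spectrum of $\hat\Phi$ lies in
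$\{\abs z<1/4\}\cup\{\abs{z-1}<1/4\}$. Let $\hat e$ be the Riesz idempotent
for the second disc. Since $r_1=1/4$, its image lies in $V_1$. The
holomorphic functional calculus gives
$\hat\Phi=\hat e+(\hat\Phi-\hat\Phi^2)g(\hat\Phi)$, where $g(z)=1/(1-z)$ on
the first disc and $g(z)=-1/z$ on the second.

By Lemma \ref{maximal}, applied to $8K$, some submodule $W\subset H$ of
finite codimension embeds boundedly into $\hat H$. So $g(\hat\Phi)$ defines
a morphism $W\to H$, and
\[ (1-P_{V_1})\Phi|_W=(1-P_{V_1})K\,g(\hat\Phi)|_W\in\cL^1 . \]
Since $\dim_\Gamma W^\perp<\infty$, the claim follows. In particular
$\Phi_{H/V}\in\cL^1$.

\emph{Step 2: duality.} Let $V':=U(4\Phi^*)$ and $Z:=(V')^\perp$. Then $Z$
is $\Phi$-invariant. Step 1 for $1-\Phi^*$ says that
$P_Z(1-\Phi^*)\in\cL^1$, that is, $(1-\Phi)P_Z\in\cL^1$.

We claim that $V\subset Z$. Let $v$ be $\Phi$-stable with function $h$, and
suppose $\sum\norm{(4\Phi^*)^jw}^2<\infty$. For $\abs z>1/4$ put
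$h'(z):=\sum z^{-j-1}(\Phi^*)^jw$, so that $(z-\Phi^*)h'(z)=w$. The
holomorphic functions $(h(z),w)$ and $(v,h'(\bar z))$ agree where both are
defined. They combine to an entire function which equals
$(v,w)/z+O(z^{-2})$ at infinity. Hence $(v,w)=0$.

It follows that $1-\Phi_V\in\cL^1$. Moreover, $P:=P_Z-P_{V_1}$ satisfies
$P=P\Phi P+P(1-\Phi)P\in\cL^1$. Therefore
\begin{equation}\label{finite}
 \dim_\Gamma(Z/V_1)<\infty,\qquad\dim_\Gamma(V/V_n)\to0\quad(n\to\infty).
\end{equation}

\emph{Step 3: the measure on $V$.} We have
$(\Phi_V-n)/r_n\in c+\cL^1$ with $\abs c=(n-1)/r_n<1$. By Lemma
\ref{maximal},
\begin{equation}\label{rate}
 \varrho(\Phi_{V_n}-n)\le r_n .
\end{equation}
By Lemma \ref{growth}(\ref{g_supp}), $\nu_{\Phi_{V_n}}$ is concentrated on
$D_n$. Now (B3) gives
$\nu_{\Phi_V}(\{\re z\le1/2\})\le\dim_\Gamma(V/V_n)$, which tends to $0$.

\emph{Step 4: the measure on $H/V$.} The operator $\Phi_{H/Z}$ lies in
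$\cL^1$ and is the adjoint of $\Phi^*|_{V'}$. By Lemma \ref{maximal},
$\varrho(\Phi_{H/Z})\le1/4$, so its Brown measure is concentrated on
$\{\abs z\le1/4\}$. By (B3), it remains to treat $Z/V$.

By \eqref{finite} we can apply (HS) to $\Phi-n$ on $Z/V_n$. We obtain an
invariant submodule $U_n$ with $V_n\subset U_n\subset Z$ and
\[ \dim_\Gamma(U_n/V_n)=\nu_{\Phi_{Z/V_n}}(D_n),\qquad
   \varrho(\Phi_{U_n/V_n}-n)\le r_n . \]
By \eqref{rate} and Lemma \ref{growth}(\ref{g_ext}),
$\varrho(\Phi_{U_n}-n)\le r_n$. Choose $r_n<r<n-1/2$. Then Lemma
\ref{growth}(\ref{g_dense}) gives $U_n\subset U((\Phi-n)/r)\subset V$.
Consequently
\[ \nu_{\Phi_{Z/V}}(D_n)\le\nu_{\Phi_{Z/V_n}}(D_n)\le\dim_\Gamma(V/V_n)\to0 . \]
The discs $D_n$ increase to $\{\re z>1/2\}$, so this half plane has measure
zero.
\end{proof}

\section{Lifts of almost local operators}\label{sec_lift}

This section recalls the tools of \cite{Atiyah,Schick} in the form we need.
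A \emph{section space} $\bH$ is a finite sum of Sobolev spaces of bundles
over $M$ (of nonnegative integer order) and over $\partial M$ (of real
order). It is a $C^\infty(M)$-module. The corresponding space $\tilde\bH$ on
the covering is defined with lifted charts and is a module.

We fix $p:=m+1$. On the base, an inclusion of Sobolev spaces whose orders
differ by one lies in the Schatten class $\cL^p$. On the covering, the
$L^2$-Rellich lemma \cite[Section 3]{Schick} shows that
$(1+\nabla^*\nabla)^{-r/2}\in\cL^1$ over $\partial\tilde M$ for $r>m-1$.
Hence
\begin{equation}\label{rellich}
 \bigl(\cH^{\sigma+r}(\tilde Y)\hookrightarrow\cH^\sigma(\tilde Y)\bigr)\in\cL^q
 \qquad\text{if }qr>m-1 .
\end{equation}

A bounded operator $X$ between section spaces is \emph{$\epsilon$-local} if
$\varphi X\psi=0$ whenever the supports of $\varphi,\psi\in C^\infty(M)$
have distance greater than $\epsilon$. Fix $\epsilon_0>0$ such that all
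balls of radius $10\epsilon_0$ in $\tilde M$ project isometrically. An
$\epsilon_0$-local operator $X$ has a lift $\tilde X$, obtained by applying
$X$ in the appropriate sheet to sections with small support. Lifting is
linear. It respects the product of an $\epsilon$-local and an
$\epsilon'$-local operator if $\epsilon+\epsilon'\le\epsilon_0$.

\begin{lemma}\label{lift}
Let $X:\bH\to\bH'$ be $\epsilon_0$-local. Then $\tilde X$ is a morphism, and
$\norm{\tilde X}\le C\norm X$ with $C$ independent of $X$. If $X$ is of
trace class, then $\tilde X\in\cL^1$. If in addition $\bH=\bH'$, then
$\Sp_\Gamma\tilde X=\Sp X$.
\end{lemma}
\begin{proof}
Choose real $\theta_1,\dots,\theta_l\in C^\infty(M)$ with
$\sum\theta_i^2=1$ and with supports of diameter at most $\epsilon_0$. Lift
each $\theta_i$ to one sheet. Multiplication by the translates of these
lifts defines morphisms $\iota:\tilde\bH\to l^2(\Gamma)\otimes\bH^l$ and
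$\pi:l^2(\Gamma)\otimes\bH^l\to\tilde\bH$ with $\pi\iota=1$. The entries of
$\iota\tilde X\pi$ are $g_{ij}\otimes\theta_iX\theta_j$, where $g_{ij}$ is a
right translation and $g_{ii}=1$. This proves the first two assertions.
Finally,
$\Sp_\Gamma\tilde X=\Sp_\Gamma(\iota\tilde X\pi)=\sum_i\Sp(\theta_iX\theta_i)=\Sp X$.
\end{proof}

From now on let $\epsilon:=\epsilon_0/(3p)$. Choose a finite partition of
unity $(\varphi_i)$ on $M$, and functions $\psi_i$ which equal $1$ near
$\supp\varphi_i$ and have supports of diameter at most $\epsilon$. For any
$X$ put $X^\epsilon:=\sum_i\varphi_iX\psi_i$. This operator is
$\epsilon$-local, and
\begin{equation}\label{cut}
 X-X^\epsilon=\sum_i\varphi_iX(1-\psi_i)=\sum_i[\varphi_i,X](1-\psi_i).
\end{equation}

\section{Functional calculus on the boundary}\label{sec_calc}

Let $(A,T,B)$ be elliptic. Statements about $\tilde B$ include the case of
the trivial covering, and so they hold for $B$ as well. Put
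\[ \Omega_a:=\{z\in\C;\ \abs{\Imag z}<a(1+\abs{\re z})\}. \]
We call a family of operators \emph{negligible} if for every $l$ its norm
from $\cH^{-l}$ to $\cH^l$ is $O(\abs z^{-l})$ as $z\to\infty$, or $O(t^l)$
as $t\to0$, according to the parameter. By \eqref{rellich}, the trace norms
then decay in the same way.

\begin{proposition}\label{resolvent}
There is $a>0$ such that for $z\notin\Omega_a$ and all $\sigma$ the
operators $B-z$ and $\tilde B-z$ are invertible from $\cH^{\sigma+k}$ to
$\cH^\sigma$. On $\cH^\sigma$ their inverses have norm $O(\abs z^{-1})$.
With $R(z):=(B-z)^{-1}$, the families
\[ R(z)-R(z)^\epsilon\qquad\text{and}\qquad
   (\tilde B-z)^{-1}-\widetilde{R(z)^\epsilon} \]
are negligible.
\end{proposition}
\begin{proof}
Conjugation by $\bigoplus_j(1+\nabla^*\nabla)^{-m_j/2}$ turns $B$ into a
classical pseudo-differential operator of order $k$. Its principal symbol is
conjugate to $b$, so it has no eigenvalues in some closed double sector
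around $i\R$. By Seeley \cite{Seeley67}, for large $a$ the inverse $R(z)$
exists outside $\Omega_a$, and its norm from $\cH^\sigma$ to
$\cH^{\sigma+\theta k}$ is $O(\abs z^{\theta-1})$ for $0\le\theta\le1$.

Let $\varphi$ and $\psi$ have disjoint supports. Choose $\kappa$ with
$\kappa=1$ near $\supp\psi$ and $\varphi\kappa=0$. Choose $\varphi_1$ equal
to $1$ near $\supp d\kappa$, with support disjoint from $\supp\psi$. Then
\[ \varphi R(z)\psi=\bigl(\varphi R(z)[\kappa,B]\bigr)\bigl(\varphi_1R(z)\psi\bigr). \]
The commutator has weighted order $k-1$. So the first factor maps
$\cH^\sigma$ to $\cH^{\sigma+1/2}$ with norm $O(\abs z^{-1/(2k)})$. By
iteration $\varphi R(z)\psi$ is negligible, and by \eqref{cut} so is
$R(z)-R(z)^\epsilon$.

Hence $1-(B-z)R(z)^\epsilon$ and $1-R(z)^\epsilon(B-z)$ are negligible and
$\epsilon$-local. By Lemma \ref{lift} their lifts are negligible. Enlarge
$a$ so that each of these lifts $S$ has norm at most $1/2$ on $\cH^0$. Then
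$(1-S)^{-1}=1+S+S(1-S)^{-1}S$ exists on every $\cH^\sigma$ and differs from
$1$ by a negligible family. The assertions about $\tilde B$ follow.
\end{proof}

Fix such an $a$, and put $z_0:=3ia$ and $R_0:=(\tilde B-z_0)^{-1}$. Let
$\cO$ be the algebra of functions which are holomorphic and polynomially
bounded on $\Omega_{a'}$ for some $a'\in(a,2a]$. For $g\in\cO$, large $l$
and $a<a''<a'$ define
\[ g(\tilde B):=(\tilde B-z_0)^l\,\frac1{2\pi i}\int_{\partial\Omega_{a''}}
   g(z)(z-z_0)^{-l}(z-\tilde B)^{-1}dz . \]
As usual (compare \cite{Haase}), Cauchy's theorem and the resolvent identity
show that this is an algebra homomorphism into the continuous operators on
$\cH^\infty(\tilde Y)$, compatible with rational functions. If $g$ decays
faster than any power, then $g(\tilde B)$ maps every $\cH^\sigma$ to
$\cH^\infty$. For $0<t<\pi/(3a)$ put
\[ f_t(z):=\frac1{1+e^{tz}},\qquad\Phi_t(\tilde B):=f_t(\tilde B). \]
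On $\Omega_{2a}$ the function $f_t$ is bounded and $f_t-f_t^2$ decays
exponentially. Note that $\re f_t(z)>1/2$ if and only if $\re z<0$. Let
$\chi$ be the characteristic function of $\{\re z<0\}$.

On the base the spectrum is discrete. For small $c>0$ no eigenvalue has real
part in $[-c,0)$, so we may cut the contour along $\re z=-c$. This defines
the sectorial projection $\Pi_-:=\chi(B)$. After the conjugation used above,
it is a classical pseudo-differential idempotent of order $0$, whose
principal symbol is the spectral projection onto $Y^-_\xi$
\cite{Ponge,Grubb}. Let $\Pi_+:=1-\Pi_-$.

\begin{proposition}\label{base}
$V^\sigma(B)=\Pi_-\cH^\sigma(Y)$, and $\Phi_t(B)-\Pi_-$ is smoothing. The
operator $\cP_B$ is Fredholm, with index independent of $s$.
\end{proposition}
\begin{proof}
For smooth $v$, the solution $u(r)=(e^{rz}\chi)(B)v$ shows that
$\Pi_-v\in\cS(B)$. Conversely, let $u$ and $\alpha$ be as in Definition
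\ref{def_stable}, and take $c<\alpha$. Then
$\Pi_+u(0)=(e^{-rz}(1-\chi))(B)u(r)=O(e^{(c-\alpha)r})$, so $\Pi_+u(0)=0$.
The second assertion holds because $f_t-\chi$ decays exponentially.

Thus $\cP_B$ is equivalent to
$(A,\Pi_+T):H^s(E)\to H^{s-d}(F)\oplus\Pi_+\cH^{s-1/2}(Y)$. Condition 2 of
Definition \ref{def_ell} is the generalized Lopatinsky-Shapiro condition for
this operator. It implies that the operator is Fredholm, with index
independent of $s$, see \cite{Seeley69,Schulze}. (Normal derivatives of
order at least $d$ can be removed from $T$ by division by $A$.)
\end{proof}

\begin{proposition}\label{fermi}
$\Phi_t(\tilde B)$ extends to a morphism of every $\cH^\sigma(\tilde Y)$,
and $\Phi_t(\tilde B)-\Phi_t(\tilde B)^2\in\cL^1$. The families
\[ \Phi_t(B)-\Phi_t(B)^\epsilon\qquad\text{and}\qquad
   \Phi_t(\tilde B)-\widetilde{\Phi_t(B)^\epsilon} \]
are smoothing and negligible as $t\to0$.
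\end{proposition}
\begin{proof}
Let $\omega_j:=(2j+1)\pi/t$. We use the partial fraction expansion
\[ f_t(z)=\frac12-\frac1t\sum_{j\ge0}
   \Bigl(\frac1{z-i\omega_j}+\frac1{z+i\omega_j}\Bigr). \]
On $\Omega_{2a}$ the $j$-th term is $O(\abs z\,\omega_j^{-2})$. So we may
substitute $B$ or $\tilde B$, and the series converges on $\cH^\infty$. By
Proposition \ref{resolvent}, for every $l\ge2$ the two families have norm at
most $C_lt^{-1}\sum_j\omega_j^{-l}=O(t^{l-1})$ from $\cH^{-l}$ to $\cH^l$.
By Proposition \ref{base}, $\Phi_t(B)$ is bounded on $\cH^\sigma(Y)$. Hence
$\Phi_t(\tilde B)$ is bounded by Lemma \ref{lift}. Finally
$(f_t-f_t^2)(\tilde B)\in\cL^1$ by \eqref{rellich}.
\end{proof}

\begin{proposition}\label{same}
Let $\Phi=\Phi_t(\tilde B)$ act on $\cH^\sigma(\tilde Y)$. Then
$V(\Phi)=V^\sigma(\tilde B)$.
\end{proposition}
\begin{proof}
The substitution $\zeta=z/(1-z)$ maps $\{\re z\le1/2\}\cup\{\infty\}$ onto
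the closed unit disc. With $W(\zeta)=(z-1)h(z)$, it turns the equation
$(z-\Phi)h(z)=v$ into $(\Phi-\zeta(1-\Phi))W(\zeta)=v$. Expand $W$ in a
power series. We see that $v$ is $\Phi$-stable if and only if there is an
exponentially decaying sequence $(w_n)$ in $\cH^\sigma$ with
\begin{equation}\label{orbit}
 \Phi w_0=v,\qquad\Phi w_{n+1}=(1-\Phi)w_n\quad(n\ge0).
\end{equation}
For $0\le r\le t$ let $g_r(z):=e^{rz}f_t(z)$. These functions are uniformly
bounded on $\Omega_{2a}$, and $g_0=f_t$, $g_t=1-f_t$,
$\partial_rg_r=zg_r$.

Let $u$ be as in Definition \ref{def_stable}, and put $v_n:=u(nt)$. The
derivative of $r\mapsto g_{t-r}(\tilde B)u(nt+r)$ vanishes, so
$(1-\Phi)v_n=\Phi v_{n+1}$. Then $w_n:=v_n+v_{n+1}$ satisfies
$\Phi w_n=v_n$ and $(1-\Phi)w_n=v_{n+1}$. This gives \eqref{orbit} with
$v=u(0)$. Hence $V^\sigma(\tilde B)\subset V(\Phi)$.

Conversely, assume \eqref{orbit}. For small $\delta>0$ the operator
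$J_\delta:=\cosh^{-2}(\delta\tilde B/2)$ maps $\cH^\sigma$ to $\cH^\infty$
and commutes with $\Phi$. Define $u(nt+r):=g_r(\tilde B)J_\delta w_n$ for
$0\le r\le t$. By \eqref{orbit} the pieces fit together continuously. So $u$
is a smooth, exponentially decaying solution of $u'=\tilde Bu$, and
$J_\delta v=u(0)\in\cS(\tilde B)$.

It remains to show that $J_\delta v\to v$ in $\cH^\sigma$ as $\delta\to0$.
On the dense subspace $\cH^\infty$ this follows from dominated convergence.
On $\Omega_{2a}$ we have, uniformly in small $\delta$,
\[ \cosh^{-2}(\delta z/2)-(1+\delta^2z^2)^{-1}
   =O\bigl(\delta\abs z/(1+\delta^2\abs z^2)\bigr). \]
By the resolvent estimate, both $J_\delta-(1+\delta^2\tilde B^2)^{-1}$ and
$(1+\delta^2\tilde B^2)^{-1}$ are therefore uniformly bounded on
$\cH^\sigma$. The claim follows.
\end{proof}

We turn to the Brown measure. By \eqref{rellich}, $R_0\in\cL^p$ on every
$\cH^\sigma(\tilde Y)$.

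\begin{definition}\label{def_mu}
$\mu_{\tilde B}$ is the image of $\nu_{R_0}$ under $w\mapsto z_0+1/w$.
\end{definition}

This measure lives on $\Omega_a$, and $(1+\abs\lambda)^{-p}$ is integrable.
In particular the integrals \eqref{xi} converge. By (B1), it does not depend
on $z_0$. It does not depend on $\sigma$ either: for
$0<\sigma'-\sigma\le k$, apply $\nu_{xy}=\nu_{yx}$ to the inclusion
$x:\cH^{\sigma'}\to\cH^\sigma$ and to $y=R_0:\cH^\sigma\to\cH^{\sigma'}$. On
the base it counts eigenvalues, and for self-adjoint $\tilde B$ it is the
$\Gamma$-trace of the spectral resolution.

Since $f_t$ is not holomorphic at infinity, we need an extension of (B1).
Let $\cA\subset\cO$ consist of the functions which are
$O((1+\abs z)^{-p-1})$.

\begin{lemma}\label{mapping}
For $g\in\cA$ we have $g(\tilde B)\in\cL^1$ and
$\Sp_\Gamma g(\tilde B)=\int g\,d\mu_{\tilde B}$. Moreover,
$\nu_{g(\tilde B)}=g_*\mu_{\tilde B}$ on $\C\setminus\{0\}$.
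\end{lemma}
\begin{proof}
The integral
\[ g(\tilde B)=\frac1{2\pi i}\int_{\partial\Omega_{a''}}
   g(z)(z-z_0)^p\,R_0^p(z-\tilde B)^{-1}dz \]
converges in operator norm and in trace norm. The operator
$R_0^p(z-\tilde B)^{-1}$ is a rational function of $R_0$. By (B1) and (B2)
its trace is
$\int(\lambda-z_0)^{-p}(z-\lambda)^{-1}d\mu_{\tilde B}(\lambda)$. On the
contour, $\abs{z-\lambda}^{-1}=O(\abs z^{-1})$ uniformly in
$\lambda\in\Omega_a$. The trace formula follows from the theorems of Fubini
and Cauchy.

Next we show that every $G\in1+\cA$ satisfies
\begin{equation}\label{det}
 \log\Delta(G(\tilde B))=\int\log\abs G\,d\mu_{\tilde B}.
\end{equation}
This identity is preserved under products. By the trace formula it holds
for $G=e^h$ with $h\in\cA$. By \eqref{brown} it holds for
\[ G_c(z):=E_{p+1}\Bigl(\frac{c-z_0}{z-z_0}\Bigr)\qquad(c\ne z_0), \]
whose only zero is a simple one at $c$. It also holds for
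$G_{\bar z_0}^{-1}$, which lies in $1+\cA$.

Now let $G$ be arbitrary. After we decrease $a'$, it has finitely many zeros
in $\Omega_{a'}$. Dividing by the corresponding functions $G_c$, we may
assume that it has none. The domain is simply connected, so $G$ has a
logarithm. Choose the one which tends to $0$ at the right end of the domain.
At the left end it tends to an element of $2\pi i\Z$. The argument of
$G_{\bar z_0}$ changes by $\pm2\pi$ along $\R$. After multiplication by a
power of $G_{\bar z_0}$, both limits are therefore $0$, and $G=e^h$ with
$h\in\cA$. This proves \eqref{det}.

Finally, apply \eqref{det} to $G=1-wg$ for all $w\in\C$, and use the
uniqueness in \eqref{brown}.
\end{proof}

\begin{theorem}\label{idem}
There is an idempotent morphism $e_Y$ of $\cH^\sigma(\tilde Y)$ with image
$V^\sigma(\tilde B)$ such that
\[ \Phi_t(\tilde B)-e_Y\in\cL^1,\qquad
   \Sp_\Gamma(\Phi_t(\tilde B)-e_Y)=\xi_t(\tilde B). \]
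\end{theorem}
\begin{proof}
Write $H=\cH^\sigma(\tilde Y)$, $\Phi=\Phi_t(\tilde B)$ and
$V=V^\sigma(\tilde B)$. By Propositions \ref{fermi} and \ref{same}, Theorem
\ref{split} applies. On $V\oplus V^\perp$ write
\[ \Phi=\begin{pmatrix}\Phi_V&C\\0&\Phi_{H/V}\end{pmatrix}
   \qquad\text{and set}\qquad e_Y:=\begin{pmatrix}1&C\\0&0\end{pmatrix}. \]
Then $\Phi-e_Y\in\cL^1$. Let $\nu:=\nu_{\Phi_V}+\nu_{\Phi_{H/V}}$. By
Theorem \ref{split} this is a measure on $\C\setminus\{0,1\}$, and by (B2)
\begin{equation}\label{trace}
 \Sp_\Gamma(\Phi-e_Y)=\int_{\re z\le1/2}z\,d\nu-\int_{\re z>1/2}(1-z)\,d\nu .
\end{equation}

Let $\nu':=(f_t)_*\mu_{\tilde B}$, also a measure on $\C\setminus\{0,1\}$.
For a polynomial $q$ with $q(0)=q(1)=0$ we have $q\circ f_t\in\cA$. By (B1),
(B3) and Lemma \ref{mapping},
\[ \int\abs q^2d\nu=\int\abs z^2d\nu_{q(\Phi)}=\int\abs q^2d\nu' . \]
By polarization, the finite measures $\abs{z-z^2}^2\nu$ and
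$\abs{z-z^2}^2\nu'$ have the same moments in $z$ and $\bar z$. Their
supports are bounded, so $\nu=\nu'$. Now \eqref{trace} becomes \eqref{xi}.
\end{proof}

\section{Proof of the $L^2$-index theorem}\label{sec_proof}

\begin{situation}
Let $(A,T,B)$ be elliptic, and fix $s$ and a small $t>0$. Put
\[ \bH_0:=H^s(E),\qquad\bH_1:=H^{s-d}(F)\oplus\cH^{s-1/2}(Y),\qquad
   \cP:=(A,T):\bH_0\to\bH_1 . \]
On $\bH_1$ we have the idempotent $\Pi:=1\oplus\Pi_+$ and the
$\epsilon$-local operator $\Psi:=1\oplus(1-\Phi_t(B)^\epsilon)$. By
Propositions \ref{base} and \ref{fermi}, $\Psi-\Pi$ is of trace class.
\end{situation}

The idempotent $\Pi$ cannot be lifted. The operator $\Psi$ can be lifted,
but it is not idempotent. The next lemma accounts for the difference. We use
the parametrix formula of \cite{Atiyah}, see also \cite[Section 5]{Schick}:
if $x,y$ are morphisms with $1-yx\in\cL^1$ and $1-xy\in\cL^1$, then kernel
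and cokernel of $x$ have finite $\Gamma$-dimension, and
$\ind_\Gamma x=\Sp_\Gamma(1-yx)-\Sp_\Gamma(1-xy)$.

\begin{lemma}\label{calderon}
Let $x,x':H_0\to H_1$, $y:H_1\to H_0$ and $\Psi,e:H_1\to H_1$ be morphisms
with $e^2=e$ and $ex'=x'$. Suppose that $x-x'$, $\Psi-e$, $y\Psi-y$, $1-yx$
and $\Psi-xy$ lie in $\cL^1$. Then $x':H_0\to eH_1$ has kernel and cokernel
of finite $\Gamma$-dimension, and its index is
\[ \Sp_\Gamma(1-yx)-\Sp_\Gamma(\Psi-xy)+\Sp_\Gamma(\Psi-e). \]
\end{lemma}
\begin{proof}
Let $y':=ye$, so that $y-y'\in\cL^1$. By the parametrix formula, the index
is $\Sp_\Gamma(1-y'x')-\Sp_\Gamma(e-x'y')$. It remains to observe that
\[ yx-y'x'=(y-y')x+y'(x-x')\quad\text{and}\quad xy-x'y'=x(y-y')+(x-x')y' \]
have the same trace.
\end{proof}

\begin{proposition}\label{parametrix}
Let $x:=\Psi\cP$. There is a $(3p-1)\epsilon$-local operator
$y:\bH_1\to\bH_0$ such that $y\Psi-y$, $1-yx$ and $\Psi-xy$ are of trace
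class.
\end{proposition}
\begin{proof}
By Proposition \ref{base} there is a bounded $Q=Q\Pi$ such that
$1-Q\Pi\cP$ and $\Pi-\Pi\cP Q$ have finite rank. For
$\varphi\in C^\infty(M)$, the commutators $[\cP,\varphi]$ and
$[\Pi,\varphi]$ gain one derivative and so lie in $\cL^p$. Modulo $\cL^p$ we
get
\[ Q\varphi\equiv Q\varphi\Pi\equiv Q\varphi\Pi\cP Q
   \equiv Q\Pi\cP\varphi Q\equiv\varphi Q . \]
By \eqref{cut}, $Q-Q^\epsilon\in\cL^p$. Thus $y_0:=Q^\epsilon\Psi$ is
$2\epsilon$-local, and $1-y_0x$ and $\Psi-xy_0$ lie in $\cL^p$. Set
\[ y:=\sum_{j=0}^{p-1}(1-y_0x)^jy_0 . \]
Then $1-yx=(1-y_0x)^p$ is of trace class. Modulo trace class, $\Psi$ is
idempotent, $\Psi x\equiv x$ and $y_0\Psi\equiv y_0$. Therefore
$y\Psi\equiv y$ and
\[ \Psi-xy\equiv\Psi(1-xy)=\Psi(1-xy_0)^p\equiv(\Psi-xy_0)^p\equiv0 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ind_theorem}]
The three trace class operators of Proposition \ref{parametrix} are
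$\epsilon_0$-local. By Lemma \ref{lift} their lifts lie in $\cL^1$, and
\[ \Sp_\Gamma(1-\tilde y\tilde x)-\Sp_\Gamma(\tilde\Psi-\tilde x\tilde y)
   =\Sp(1-yx)-\Sp(\Psi-xy)=:I_t . \]
Take $e_Y$ from Theorem \ref{idem} with $\sigma=s-1/2$, and put
$e:=1\oplus(1-e_Y)$. The kernel of $e$ is $V^{s-1/2}(\tilde B)$. So
$\tilde\cP_B$ is equivalent to $e\tilde\cP:\tilde\bH_0\to e\tilde\bH_1$. We
have
\[ \tilde\Psi-e=0\oplus\Bigl[\bigl(\Phi_t(\tilde B)-\widetilde{\Phi_t(B)^\epsilon}\bigr)
   -\bigl(\Phi_t(\tilde B)-e_Y\bigr)\Bigr]. \]
By Proposition \ref{fermi} and Theorem \ref{idem}, this operator lies in
$\cL^1$ and has trace $-\xi_t(\tilde B)+O(t^\infty)$. Apply Lemma
\ref{calderon} to $\tilde x$, $\tilde y$, $\tilde\Psi$, $e$ and
$x'=e\tilde\cP$. It gives the finiteness of both dimensions, and
\[ \ind_\Gamma(\tilde\cP_B)=I_t-\xi_t(\tilde B)+O(t^\infty). \]
For the trivial covering this reads $\ind(\cP_B)=I_t-\xi_t(B)+O(t^\infty)$,
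with the same number $I_t$. Subtracting,
\[ \xi_t(\tilde B)-\xi_t(B)=\ind(\cP_B)-\ind_\Gamma(\tilde\cP_B)+O(t^\infty). \]
So the limit $\rho_\Gamma(B)$ exists and the index formula holds.

In particular $\ind_\Gamma(\tilde\cP_B)$ does not depend on $s$. When $s$
increases, the kernel can only shrink. The cokernel is isomorphic to the
space of functionals on $\tilde\bH_1$ which annihilate $\im\tilde\cP$ and
$\cS(\tilde B)$. Restriction of such functionals to the space for a larger
$s$ is injective, so the dimension of the cokernel can only grow. Since the
difference of the two dimensions is constant, both are constant.
\end{proof}

\section{Index and choice of the boundary condition}\label{sec_appl}

We first recover the two known cases.

\begin{corollary}[Schick \cite{Schick}]
If $(A,T)$ satisfies the Lopatinsky-Shapiro condition, then
$\ind_\Gamma(\tilde A,\tilde T)=\ind(A,T)$.
\end{corollary}
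\begin{proof}
Take $B=\bigoplus_j(1+\nabla^*\nabla)$. Then $(A,T,B)$ is elliptic, the
stable subspaces vanish, and $\tilde\cP_B=(\tilde A,\tilde T)$. By Theorem
\ref{idem}, $\xi_t(\tilde B)=\Sp_\Gamma\Phi_t(\tilde B)$ and
$\xi_t(B)=\Sp\Phi_t(B)$. By Proposition \ref{fermi} and Lemma \ref{lift},
the difference is $O(t^\infty)$. So $\rho_\Gamma(B)=0$. By elliptic
regularity, our kernel and cokernel agree with the spaces of $L^2$-solutions
used in \cite{Schick}.
\end{proof}

\begin{proposition}
Let $B$ be a self-adjoint operator of Dirac type, with all $m_j=0$. Then
$V^\sigma(\tilde B)=1_{(-\infty,0)}(\tilde B)H^\sigma(\tilde Y)$, and
\[ \rho_\Gamma(B)=\frac{\eta_\Gamma(\tilde B)+\dim_\Gamma\ker\tilde B}2
   -\frac{\eta(B)+\dim\ker B}2 . \]
\end{proposition}
\begin{proof}
The first assertion follows from the spectral theorem. By the heat kernel
definition of the eta invariants, the right hand side of the second is
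\[ \lim_{t\to0}\int\bigl(\tfrac12\erfc(t\lambda)-\chi(\lambda)\bigr)\,
   d(\mu_{\tilde B}-\mu_B)(\lambda). \]
The integrand differs from $f_t-\chi$ by $\psi(t\lambda)$, where
$\psi=\frac12\erfc-f_1$ is a Schwartz function. Multiply the Fourier
transform of $\psi(t\,\cdot)$ by a cutoff function which equals $1$ near $0$
and has support in $(-\epsilon,\epsilon)$. This changes $\psi(tB)$ and
$\psi(t\tilde B)$ by negligible families. By finite propagation speed, the
new operators are an $\epsilon$-local smoothing operator and its lift. By
Lemma \ref{lift}, $\Sp_\Gamma\psi(t\tilde B)-\Sp\psi(tB)\to0$.
\end{proof}

For Dirac type operators of product form near the boundary, Theorem
\ref{ind_theorem} and the formula of \cite{APS} on $M$ therefore give
Ramachandran's formula on $\tilde M$.

Next we move the spectral cut. The result is an $L^2$-analogue of the formula
of Lockhart and McOwen \cite{LM} for a change of weight. It shows that the
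Brown measure cannot be avoided in Theorem \ref{ind_theorem}, since the
indices determine the distribution of $\re\lambda$ under $\mu_{\tilde B}$.

\begin{theorem}
If $(A,T,B)$ is elliptic and $c<c'$ are real, then
\[ \ind_\Gamma(\tilde\cP_{B-c'})-\ind_\Gamma(\tilde\cP_{B-c})
   =\mu_{\tilde B}(\{c\le\re\lambda<c'\}). \]
\end{theorem}
\begin{proof}
Call the strip $\Sigma$, and let $h_t(z):=f_t(z-c)-f_t(z-c')$. For small $t$
this function lies in $\cA$. By \eqref{xi} and Lemma \ref{mapping},
\[ \xi_t(\tilde B-c)-\xi_t(\tilde B-c')
   =\Sp_\Gamma h_t(\tilde B)+\mu_{\tilde B}(\Sigma), \]
and likewise on the base. Proposition \ref{fermi}, applied to $B-c$ and
$B-c'$, and Lemma \ref{lift} give
$\Sp_\Gamma h_t(\tilde B)-\Sp h_t(B)\to0$. Hence
$\rho_\Gamma(B-c)-\rho_\Gamma(B-c')=\mu_{\tilde B}(\Sigma)-\mu_B(\Sigma)$.
On the base, the stable subspace of $B-c'$ contains that of $B-c$ with
codimension $\mu_B(\Sigma)$. So
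$\ind(\cP_{B-c'})-\ind(\cP_{B-c})=\mu_B(\Sigma)$. Now apply Theorem
\ref{ind_theorem}.
\end{proof}

\begin{example}\label{annulus}
Let $M=[0,1]\times\R/2\pi\Z$, with universal covering $[0,1]\times\R$. Put
$D=-i\partial_x$ and $A=\partial_r+\omega D$, where $\re\omega>0$. Let $T$
be the restriction to the boundary. For $0<\beta<1$ let $B=\omega(D-\beta)$
at $r=0$ and $B=-\omega D$ at $r=1$. This operator is self-adjoint only for
real $\omega$.

In frequency $\xi$, a condition is imposed at $r=0$ if $\xi\ge\beta$, and at
$r=1$ if $\xi\le0$. Every integer frequency receives exactly one condition,
so $\ind(\cP_B)=0$. On the covering, the frequencies in $(0,\beta)$ receive
none, so $\ind_\Gamma(\tilde\cP_B)=\beta$.

On the other hand, $\mu_{\tilde B}$ has no atoms and is symmetric under
$\lambda\mapsto-\lambda$, so $\xi_t(\tilde B)=0$. The two boundary circles
contribute $\beta-1/2$ and $1/2$ to $\lim_{t\to0}\xi_t(B)$. Thus
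$\rho_\Gamma(B)=-\beta$, in agreement with Theorem \ref{ind_theorem}.
\end{example}

\end{document}
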